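\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}
\usepackage{url}
\def\Zee{{\mathbb{Z}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof that the Rote-Fibonacci Word Avoids $xxx^R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Du, Mousavi, Schaeffer, and Shallit showed by machine computation that an
aperiodic binary word, the Rote-Fibonacci word, avoids the pattern
$xxx^R$.  We give a short proof by hand.  It uses only the floor function
and the equation $\theta^2+\theta=1$, and it has two cases, according to
the parity of the length of $x$.
\end{abstract}

\section{Avoidability}
\label{intro}

Write $x^R$ for the reversal of a finite word $x$.  A word {\it avoids the
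pattern} $xxx^R$ if none of its factors has this form with $x$ nonempty.
For example, $011\,011\,110$ is an instance of the pattern, while the
periodic word $010101\cdots$ avoids it, having no two equal adjacent
letters.

Du, Mousavi, Schaeffer, and Shallit \cite[\S 5]{DMSS} found a binary word
that avoids $xxx^R$ and is {\it aperiodic}, that is, not ultimately
periodic; also see \cite{DMRSS}.  They named it the Rote-Fibonacci word.
Their proof runs a decision procedure for Fibonacci-automatic sequences,
and passes through an automaton with $3305$ states.  Currie and Rampersad
\cite{CR} later obtained a structure theorem for all binary words avoiding
$xxx^R$, and showed that there are $n^{\lg n+o(\lg n)}$ of length $n$.
Their method is repeated desubstitution, with a case analysis of several
families of forbidden factors.

In this note we prove the theorem of Du et al.\ directly.  We need no
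computer, no descent on the length of $x$, and no earlier result about
repetitions or palindromes.  In Section~\ref{formula} we define the word
and write down a formula for its letters.  In Section~\ref{avoid} we prove
the theorem.

\section{The Rote-Fibonacci word}
\label{formula}

Let $\varphi$ be the morphism $0\to01$, $1\to0$.  Its only infinite fixed
point is the Fibonacci word ${\bf f}=f_0f_1f_2\cdots=01001010\cdots$.
The {\it Rote-Fibonacci word}
$$ {\bf r}=r_0r_1r_2\cdots=00\,1\,00\,11\,0\,11\,0\,11\cdots $$
consists of alternating blocks of $0$'s and $1$'s, starting with $0$'s,
whose lengths are $2-f_0,\ 2-f_1,\ 2-f_2,\ldots$.  (This is the
definition by a transducer in \cite{DMSS}.)

Throughout, we put
$$ \theta=\frac{\sqrt5-1}{2}
\qquad\text{and}\qquad
s(k)=\lfloor k\theta\rfloor \quad (k\in\Zee). $$
Thus $\theta$ is irrational, $1/2<\theta<1$, and $\theta^2+\theta=1$.
We write $\{y\}=y-\lfloor y\rfloor$ for the fractional part of $y$.

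The next lemma is not new.  It is a form of the classical floor formula
for $\bf f$ \cite[Chap.~2]{Lothaire}, and the description of words like
$\bf r$ by rotations goes back to Rote \cite{Rote}.  Also see Dekking's
comment in \cite{OEIS} on the sequence $s(k)\bmod 2$.  We include a proof
to keep the note self-contained.

\begin{lemma}
\label{floor}
For all $k\geq0$ we have $r_k\equiv s(k+2)+1 \pmod 2$.
\end{lemma}

\begin{proof}
For $j\geq1$ put $g_j=1-s(j+1)+s(j)\in\{0,1\}$.  Since $1/\theta=1+\theta$
is irrational, we have $s(k)=j$ iff $j(1+\theta)<k<(j+1)(1+\theta)$, and
this holds for exactly $1+s(j+1)-s(j)=2-g_j$ integers $k$.  So the sequence
$s(2),s(3),\ldots$ consists of a block of $2-g_1$ copies of $1$, then a
block of $2-g_2$ copies of $2$, and so on.  It therefore suffices to show
that $g_1g_2\cdots={\bf f}$.

For $k\geq2$, the letter $g_{k-1}$ is $0$ if $s(k)$ is the first term of
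its block, and $1$ otherwise.  Hence the $j$'th block contributes $01$ to
the word $g_1g_2\cdots$ if $g_j=0$, and contributes $0$ if $g_j=1$.  Thus
$g_1g_2\cdots=\varphi(g_1)\varphi(g_2)\cdots$, and this word is $\bf f$.
\end{proof}

\section{Avoiding the pattern $xxx^R$}
\label{avoid}

The idea is that a square $xx$ lets us move $|x|$ consecutive multiples of
$\theta$ by a common amount $\delta$ without changing their integer parts.
We may then move them by any fraction of $\delta$ as well.

\begin{theorem}
\label{main}
The word $\bf r$ is aperiodic and avoids the pattern $xxx^R$.
\end{theorem}

\begin{proof}
By Lemma~\ref{floor} we have $|r_{k+1}-r_k|=s(k+3)-s(k+2)$.  These numbers
have the irrational mean value $\theta$, so $\bf r$ is aperiodic.

The complement of an instance of $xxx^R$ is another instance.  So, by
Lemma~\ref{floor}, it remains to show that the two-sided word
$(s(k)\bmod 2)_{k\in\Zee}$ avoids $xxx^R$.  Suppose it contains an
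instance with $|x|=n\geq1$, in which the second $x$ occupies the positions
$I=\{i,i+1,\ldots,i+n-1\}$.  Then
\begin{equation}
\label{pattern}
s(k-n)\equiv s(k)\equiv s(2i+2n-1-k) \pmod 2
\qquad\text{for all } k\in I.
\end{equation}

The difference $s(k)-s(k-n)$ is always $\lfloor n\theta\rfloor$ or
$\lfloor n\theta\rfloor+1$.  Let $p$ be the even one of these two
integers, so that $0\leq p\leq n$, and let $\delta=p-n\theta\neq0$.  For
$k\in I$, the first congruence in \eqref{pattern} gives
$\lfloor k\theta+\delta\rfloor=s(k-n)+p=s(k)$.  Since the floor function is
monotone, it follows that
\begin{equation}
\label{slide}
\lfloor k\theta+\lambda\delta\rfloor=\lfloor k\theta\rfloor
\qquad\text{for all } k\in I \text{ and } 0\leq\lambda\leq1.
\end{equation}
Also, from $p=n\theta+\delta$ and $\theta^2+\theta=1$ we get
\begin{equation}
\label{golden}
(n+p)\theta=n+\theta\delta .
\end{equation}

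\medskip
\noindent Case 1: $n$ is odd.  By \eqref{golden}, and \eqref{slide} with
$\lambda=\theta$, every $k\in I$ satisfies
$$ s(k+n+p)=s(k)+n\not\equiv s(k) \pmod 2 .$$
Take $k=i+(n-p-1)/2$, which lies in $I$ because $n-p$ is odd and
$0\leq p\leq n$.  Then $k+n+p=2i+2n-1-k$, contradicting \eqref{pattern}.

\medskip
\noindent Case 2: $n$ is even.  The definition of $\delta$ and
Eq.~\eqref{golden} give
$$ -\frac n2\,\theta=-\frac p2+\frac12\,\delta
\qquad\text{and}\qquad
\frac p2\,\theta=\frac{n-p}2+\frac{1+\theta}2\,\delta .$$
Choose $k\in I$ to maximize $\delta\cdot\{k\theta\}$.  Put $k'=k-n/2$ if
$k$ is in the right half of $I$, and $k'=k+p/2$ if it is in the left half.
Then $k'\in I$, since $0\leq p\leq n$.  As $n$ and $p$ are even, we have
$k'\theta\equiv k\theta+\lambda\delta \pmod 1$, where $\lambda$ is $1/2$ or
$(1+\theta)/2$.  Both values lie in $(0,1)$, so \eqref{slide} gives
$\{k'\theta\}=\{k\theta\}+\lambda\delta$.  Hence
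$$ \delta\cdot\{k'\theta\}=\delta\cdot\{k\theta\}+\lambda\delta^2
>\delta\cdot\{k\theta\}, $$
contradicting the choice of $k$.
\end{proof}

The device in Case 2, of stepping left or right so as to stay in $I$ while
always moving the same way around the circle, is borrowed from the usual
proof of the three-distance theorem; see, for example, \cite{Slater}.

\begin{example}
Case 1 names a position at which the pattern fails.  The values
$s(2),\ldots,s(10)$ are $1,1,2,3,3,4,4,5,6$, with parities
$110\,110\,010$.  This word begins with the square of $x=110$, for which
$n=3$, $p=2$, and $i=5$.  The proof picks $k=5$ and finds a mismatch at
position $k+n+p=10$.  In fact this is the only place where the third block
$010$ differs from $x^R=011$.
\end{example}

Since we worked with a two-sided word, we also recover the companion
result of \cite{DMSS}.

\begin{corollary}
No nonempty factor of $\bf r$ has the form $xx^Rx^R$.
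\end{corollary}

\begin{proof}
For $k\geq0$ we have $s(-k-2)=-s(k+2)-1\equiv r_k \pmod 2$.  So a factor
$xx^Rx^R$ of $\bf r$ would give a factor $(xx^Rx^R)^R=xxx^R$ of
$(s(k)\bmod 2)_{k\in\Zee}$, which the proof of Theorem~\ref{main} excludes.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CR}
J.~D. Currie and N. Rampersad.
Growth rate of binary words avoiding $xxx^R$.
{\it Theoret. Comput. Sci.} {\bf 609} (2016), 456--468.

\bibitem{OEIS}
M. Dekking.
Comment of February 1, 2021, on sequence A171587.
{\it The On-Line Encyclopedia of Integer Sequences},
\url{https://oeis.org/A171587}.

\bibitem{DMRSS}
C.~F. Du, H. Mousavi, E. Rowland, L. Schaeffer, and J. Shallit.
Decision algorithms for Fibonacci-automatic words, II: Related sequences
and avoidability.
{\it Theoret. Comput. Sci.} {\bf 657} (2017), 146--162.

\bibitem{DMSS}
C.~F. Du, H. Mousavi, L. Schaeffer, and J. Shallit.
Decision algorithms for Fibonacci-automatic words, with applications to
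pattern avoidance.
Preprint, arXiv:1406.0670, 2014.

\bibitem{Lothaire}
M. Lothaire.
{\it Algebraic Combinatorics on Words}.
Cambridge University Press, 2002.

\bibitem{Rote}
G. Rote.
Sequences with subword complexity $2n$.
{\it J. Number Theory} {\bf 46} (1994), 196--213.

\bibitem{Slater}
N.~B. Slater.
Gaps and steps for the sequence $n\theta \bmod 1$.
{\it Proc. Cambridge Philos. Soc.} {\bf 63} (1967), 1115--1123.

\end{thebibliography}

\end{document}
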